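\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\PP{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\eu{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\Ht{{\widetilde H}}

\begin{document}

\begin{center}
\textbf{\LARGE An elementary proof of the law of the iterated\\[2mm]
logarithm for directed last passage percolation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 8mm

\begin{abstract}
Let $\Ht_N$ be the centered and rescaled last passage time from $(1,1)$ to $([\gamma N],N)$
over independent exponential or geometric weights. We give a short, self-contained proof that
$$
\limsup_{N\to\infty}\frac{\Ht_N}{(\log\log N)^{2/3}} \,=\, \Big(\frac34\Big)^{2/3}
$$
almost surely. This contains the theorem of M.~Ledoux, together with the sharp form that he
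obtained under an assumption. Both bounds on the right tail of $\Ht_N$ are drawn from a single
exponential moment identity, itself a consequence of the lack of memory of the weights.
No random matrix, determinantal formula or left-tail estimate for $\Ht_N$ is used.
\end{abstract}

\section{Introduction and main results}

Attach independent weights $X_{i,j}$ to the sites $(i,j)$, $i,j\geq1$. They are either all
exponential with mean $1$, or all geometric, $\PP(X_{i,j}=k)=(1-q)q^k$ for $k\geq0$, with
$0<q<1$. Denote by $H(M,N)$ the largest total weight of an up/right path from $(1,1)$ to $(M,N)$.
Fix $\gamma\geq1$ and put
$$
\Ht_N \,=\, \frac{H([\gamma N],N)-aN}{bN^{1/3}} ,
$$
where $a=(1+\sqrt\gamma)^2$ and $b^3=\gamma^{-1/2}(1+\sqrt\gamma)^4$ for exponential weights, while
$$
a \,=\, \frac{(1+\sqrt{q\gamma})^2}{1-q}-1, \qquad
b^3 \,=\, \sqrt{\frac q\gamma}\;\frac{(\sqrt\gamma+\sqrt q)^2(1+\sqrt{q\gamma})^2}{(1-q)^3}
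$$
for geometric weights. This is the normalization of K.~Johansson's Tracy-Widom limit
theorem \cite{J00}, a result which will not be needed here.

M.~Ledoux \cite{L16} proved that the limsup of $\Ht_N/(\log\log N)^{2/3}$ lies almost surely
between a positive constant and $(3/4)^{2/3}$. He also showed that it equals $(3/4)^{2/3}$
if a sharp lower bound on the right tail is granted. The purpose of this note is to reach
the sharp statement from first principles.

\begin{theorem}\label{thm.lil}
For exponential or geometric weights and every $\gamma\geq1$, almost surely,
$$
\limsup_{N\to\infty}\frac{\Ht_N}{(\log\log N)^{2/3}} \,=\, \Big(\frac34\Big)^{2/3}.
$$
\end{theorem}

The only estimate required is the following one, which is proved in full below.

\begin{proposition}\label{prop.tail}
As $x\to\infty$ and $N\to\infty$ with $x/N^{2/3}\to0$,
$$
x^{-3/2}\log\PP\big(\Ht_N\geq x\big) \,\to\, -\frac43 .
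$$
\end{proposition}

In the earlier proofs, the difficulty lies in tail bounds imported from the theory of exactly
solvable models. The argument of \cite{L16} calls on the large deviation rate function of
\cite{J00}, on right and left tail bounds for the Laguerre ensemble \cite{LR10} and, for
geometric weights, on Riemann-Hilbert asymptotics \cite{BDMMZ01}. For exponential weights,
Proposition~\ref{prop.tail} is due to J.~Baslingker, R.~Basu, S.~Bhattacharjee and
M.~Krishnapur \cite{BBBK24}, who work with tridiagonal matrix models and a strong Gaussian
approximation. They deduced Theorem~\ref{thm.lil} for these weights and $\gamma=1$, and also
determined the liminf, which is not considered in this note. A lower bound on the right tail
may alternatively be derived from the Tracy-Widom limit by superadditivity
(see \cite{GH20}). That step is short, but it rests on the whole asymptotic analysis of \cite{J00}.

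We start instead from an identity of E.~Rains \cite{R00} for the model with weights added on
the two axes. E.~Emrah, C.~Janjigian and T.~Sepp\"al\"ainen \cite{EJS20} found a proof of it in
a few lines, and obtained from it the upper bound in Proposition~\ref{prop.tail} for exponential
weights. They asked whether the matching lower bound could be derived from the stationary model
alone. To leading order, we show that the same identity suffices. The exponential moment that
it computes is carried by paths which leave the axes early (Lemma~\ref{lem.early}), and such
paths gain very little from the added weights (Lemma~\ref{lem.gain}). To our knowledge this
derivation of the lower bound is new. The tools it combines are known, and are credited where
they appear. Theorem~\ref{thm.lil} then follows by the blocking argument of \cite{L16}, arranged
so that the left tail plays no role. Apart from elementary inequalities, we take for granted only
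Doob's maximal inequality, the Borel-Cantelli lemmas and Kolmogorov's zero-one law.

\section{Proofs}

We begin with some notation that covers both kinds of weights. Let $\xi$ be exponential with
mean $1$. For $t>0$, let $\mu_t$ be the law of $\xi/t$ in the exponential case, and of its integer
part $[\xi/t]$ in the geometric case. Thus $\mu_t$ has density proportional to $\eu^{-ty}$ with
respect to Lebesgue measure on $[0,\infty)$, respectively counting measure on $\{0,1,\ldots\}$.
Its mean is $g(t)=1/t$, respectively $g(t)=1/(\eu^t-1)$, and
\begin{equation}\label{eq.laplace}
\log\int\eu^{\lambda y}\,d\mu_t(y) \,=\, \int_{t-\lambda}^t g, \qquad \lambda<t .
\end{equation}
The $X_{i,j}$ have law $\mu_\theta$, with $\theta=1$, respectively $\theta=\log(1/q)$. The convex
function $\gamma g(t)+g(\theta-t)$ on $(0,\theta)$ is minimal at the point $\zeta$ given by
$\zeta=\sqrt\gamma/(1+\sqrt\gamma)$, respectively
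$\eu^{-\zeta}=(\sqrt q+q\sqrt\gamma)/(\sqrt\gamma+\sqrt q)$. Taylor's formula at this point reads
\begin{equation}\label{eq.taylor}
\gamma g(t)+g(\theta-t) \,=\, a+b^3(t-\zeta)^2+O\big(|t-\zeta|^3\big),
\end{equation}
and this is all that we use about $a$ and $b$. Set also $\sigma^2=-g'(\zeta)>0$.

Given $w,z\in(0,\theta)$, place the weight $0$ at the origin, weights of law $\mu_w$ at the sites
$(i,0)$, and weights of law $\mu_{\theta-z}$ at the sites $(0,j)$, $i,j\geq1$. Each of these is
built as above from its own independent copy of $\xi$, the same for all $w$ and $z$. Let
$H^{w,z}(M,N)$ be the last passage time from $(0,0)$ to $(M,N)$. For $M,N\geq1$,
$$
H^{w,z}(M,N) \,=\, \max\big(U^w(M,N),V^z(M,N)\big) \,\geq\, H(M,N),
$$
where $U^w$ and $V^z$ are the maxima over the paths whose first step is horizontal and vertical
respectively. By construction, $U^w$ is non-increasing in $w$ and $V^z$ is non-decreasing in $z$.

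The first part of the next lemma is the Burke property \cite{BCS06}. The second is Rains' identity,
with the proof of \cite{EJS20}.

\begin{lemma}\label{lem.rains}
{\rm (i)} The increments of $H^{t,t}$ along any row are independent with law $\mu_t$, and those
along any column are independent with law $\mu_{\theta-t}$.

{\rm (ii)} For all $w,z\in(0,\theta)$, in either order,
$$
\log\E\,\eu^{(w-z)H^{w,z}(M,N)} \,=\, \int_z^w\big[Mg(t)+Ng(\theta-t)\big]dt .
$$
\end{lemma}

\begin{proof}
(i) Let $I$ and $J$ be the increments of $H^{t,t}$ along the bottom and left sides of a unit
square, and $X$ the weight at its upper right corner. The increments along the top and right
sides are then $X+(I-J)^+$ and $X+(J-I)^+$. Suppose that $I,J,X$ are independent with laws
$\mu_t,\mu_{\theta-t},\mu_\theta$. Since
$$
tI+(\theta-t)J \,=\, \theta\min(I,J)+t(I-J)^++(\theta-t)(J-I)^+,
$$
the variable $\min(I,J)$ has law $\mu_\theta$ and is independent of $I-J$. Replacing $X$ by
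$\min(I,J)$ therefore does not change the joint law of the two new increments, and it turns them
into $I$ and $J$. Now start from the down/right path along the axes from $(0,N)$ to $(M,0)$, and
push it across the rectangle one square at a time. Each step brings in a fresh weight $X$. The
increments along the path thus remain independent with the stated laws, until the path
consists of the top and right sides.

(ii) The sum of the first $M$ weights on the horizontal axis is $H^{w,z}(M,0)$. Tilting by
$\eu^{(w-z)H^{w,z}(M,0)}$ changes their law from $\mu_w$ to $\mu_z$. Hence
$$
\E\,\eu^{(w-z)H^{w,z}(M,N)} \,=\,
\E\,\eu^{(w-z)H^{w,z}(M,0)}\;\E\,\eu^{(w-z)[H^{z,z}(M,N)-H^{z,z}(M,0)]},
$$
and both factors are given by (i) and \eqref{eq.laplace}.
\end{proof}

We now pass to the scale of Proposition~\ref{prop.tail}. Until the end of its proof,
$M=[\gamma N]$ and
$$
\eps \,=\, \frac{x^{1/2}}{bN^{1/3}} \,\to\, 0, \qquad s \,=\, x^{3/2} \,=\, b^3\eps^3N \,\to\, \infty .
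$$
The symbol $o(1)$ and the word ``eventually'' refer to this limit, with $u$, $v$ and $\delta$
below held fixed. Let $Y=\eps(H(M,N)-aN)$, so that $Y/s=\Ht_N/x$. For real $u,v$, let
$$
A_u \,=\, \eps\big(U^{\zeta+u\eps}(M,N)-aN\big), \qquad
B_v \,=\, \eps\big(V^{\zeta+v\eps}(M,N)-aN\big), \qquad
Z_{u,v} \,=\, \max(A_u,B_v).
$$
Lemma~\ref{lem.rains}(ii) and \eqref{eq.taylor} give, with an error $O(N\eps^4+\eps)=o(s)$,
\begin{equation}\label{eq.key}
\log\E\,\eu^{(u-v)Z_{u,v}} \,=\, \Big(\frac{u^3-v^3}{3}+o(1)\Big)s .
\end{equation}

Fix $0<\delta<1/121$, and set
$$
w \,=\, \zeta+(1-\delta)\eps, \qquad K \,=\, \Big[\frac{4\delta s}{\sigma^2\eps^2}\Big].
$$
Note that $K\to\infty$ and $K=O(\eps N)$, so that $1\leq K<M$ eventually. Let $S_k=H^{w,w}(k,0)$
be the partial sums of the weights on the horizontal axis, and let $G_k$ be the last passage time
from $(k,1)$ to $(M,N)$. According to the point where the path leaves the axis,
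$A_{1-\delta}=\max(A',A'')$ with
$$
A' \,=\, \eps\Big(\max_{1\leq k\leq K}(S_k+G_k)-aN\Big), \qquad
A'' \,=\, \eps\Big(\max_{K<k\leq M}(S_k+G_k)-aN\Big).
$$
The idea of reading deviations of $H$ off those of a stationary model goes back, on the large
deviation scale, to \cite{S98}. The next lemma is a form of Cram\'er's tilting argument.

\begin{lemma}\label{lem.early}
Eventually, $\PP(A'\geq s)\geq\eu^{-(\frac43+10\delta)s}$.
\end{lemma}

\begin{proof}
Distinguishing whether $A'$ lies below, above or inside $[s,(1+5\delta)s]$, we have
\begin{equation}\label{eq.split}
\eu^{2Z_{1-\delta,-1-\delta}} \,\leq\, \eu^{2B_{-1-\delta}}+\eu^{2A''}
+\eu^{(2-\delta)A'+\delta s}+\eu^{(2+\delta)A'-\delta(1+5\delta)s}
+\eu^{2(1+5\delta)s}\,\mathbf 1_{\{A'\geq s\}} .
\end{equation}
By \eqref{eq.key}, the left-hand side has expectation $\exp\big((\frac23+2\delta^2+o(1))s\big)$.
We claim that each of the first four terms on the right has expectation at most
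$\exp\big((\frac23+\delta^2+o(1))s\big)$. The last term then eventually has expectation at least
$\eu^{2s/3}$, which is the statement of the lemma.

For the first, third and fourth terms, apply \eqref{eq.key} after the respective bounds
$$
B_{-1-\delta}\leq Z_{1,-1}, \qquad A'\leq Z_{1-\delta,-1}, \qquad A'\leq Z_{1-\delta,-1-2\delta}.
$$
The resulting coefficients of $s$ are $\frac23$, then
$$
\frac{(1-\delta)^3+1}{3}+\delta \,=\, \frac23+\delta^2-\frac{\delta^3}{3}
\qquad\text{and}\qquad
\frac{(1-\delta)^3+(1+2\delta)^3}{3}-\delta(1+5\delta) \,=\, \frac23+\frac{7\delta^3}{3}.
$$
All three are at most $\frac23+\delta^2$.

For the second term, $\max_{K<k\leq M}(S_k+G_k)$ is the sum of $S_K$ and of an independent copy
of $U^w(M-K,N)$. By monotonicity, $U^w(M-K,N)\leq H^{w',w'-2\eps}(M-K,N)$ with
$w'=w-\delta\eps$. Hence, by \eqref{eq.laplace}, Lemma~\ref{lem.rains}(ii) and \eqref{eq.taylor},
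\begin{align*}
\log\E\,\eu^{2A''}
&\,\leq\, \int_{w'-2\eps}^{w'}\big[Mg(t)+Ng(\theta-t)-aN\big]dt
   +K\int_{w-2\eps}^{w}\big[g(t)-g(t-\delta\eps)\big]dt\\
&\,=\, \Big(\frac23+8\delta^2+o(1)\Big)s-\big(2\delta+o(1)\big)K\sigma^2\eps^2
 \,=\, \Big(\frac23+o(1)\Big)s .
\end{align*}
This proves the claim.
\end{proof}

It remains to remove the weights on the axis. The proof below combines the path crossing
comparison with a stationary model \cite{BCS06,CP13} and the exit point estimate of
\cite{EJS20,EJS21}. A closely related bound on $U^w-H$ appears in \cite{EGO22}.

\begin{lemma}\label{lem.gain}
Eventually, $\PP\big(A'-Y>11\sqrt\delta\,s\big)\leq\eu^{-2s}$.
\end{lemma}

\begin{proof}
We have $A'-Y=\eps\max_{k\leq K}(S_k+G_k-G_1)$, where $(S_k)$ is independent of $(G_k)$.
Rotating the rectangle by a half turn shows that this variable has the same law as
$$
R \,=\, \eps\max_{1\leq k\leq K}\big(S'_k+H(M-k+1,N)-H(M,N)\big),
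$$
where $(S'_k)$ is a copy of $(S_k)$ independent of all the weights.

Let $t=\zeta+4\eps$ and $T_k=H^{t,t}(M,N)-H^{t,t}(M-k,N)$ for $0\leq k<M$. By
Lemma~\ref{lem.rains}(i), $(T_k)$ is a random walk with steps of law $\mu_t$. An optimal path for
$V^t(M,N)$ enters the rectangle through its left side and ends at $(M,N)$, so it meets an optimal
path for $H(M-k,N)$. Exchanging the two paths after a common site gives
$$
V^t(M,N)+H(M-k,N) \,\leq\, V^t(M-k,N)+H(M,N).
$$
Now $V^t(M-k,N)\leq H^{t,t}(M-k,N)$, and $V^t(M,N)=H^{t,t}(M,N)$ on the event $\{A_4\leq B_4\}$.
On this event, therefore, $H(M,N)-H(M-k,N)\geq T_k$ for every $k$, and
\begin{equation}\label{eq.walk}
R \,\leq\, \eps\max_{1\leq k\leq K}(S'_k-T_{k-1}).
\end{equation}

The complementary event is negligible. Indeed, if $A_4>B_4$, then $A_2>B_4$, so that
$Z_{2,4}=A_2\leq Z_{2,0}$. By the Cauchy-Schwarz inequality and \eqref{eq.key},
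$$
\PP(A_4>B_4) \,\leq\, \E\,\eu^{Z_{2,0}-Z_{2,4}}
\,\leq\, \big(\E\,\eu^{2Z_{2,0}}\;\E\,\eu^{-2Z_{2,4}}\big)^{1/2} \,=\, \eu^{-(8+o(1))s}.
$$

Finally, $(S'_k-T_{k-1})_{1\leq k\leq K}$ is a submartingale since $g(w)\geq g(t)$. Let
$r=\delta^{-1/2}$, so that $r\geq3+\delta$. By \eqref{eq.laplace}, and since $t-w=(3+\delta)\eps$,
\begin{align*}
\log\E\,\eu^{r\eps(S'_K-T_{K-1})}
&\,=\, K\int_{w-r\eps}^{w}g-(K-1)\int_t^{t+r\eps}g\\
&\,=\, \big(r(r+3+\delta)+o(1)\big)K\sigma^2\eps^2+O(\eps) \,\leq\, \big(8+o(1)\big)s .
\end{align*}
By Doob's inequality for the submartingale $\eu^{r\eps(S'_k-T_{k-1})}$, the right-hand side of
\eqref{eq.walk} exceeds $11s/r$ with probability at most $\eu^{-(3+o(1))s}$. Adding the two
probabilities gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.tail}]
For the upper bound, $Y\leq Z_{1,-1}$ and \eqref{eq.key} give
$$
\PP\big(\Ht_N\geq x\big) \,=\, \PP(Y\geq s) \,\leq\, \eu^{-2s}\,\E\,\eu^{2Z_{1,-1}}
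\,=\, \eu^{-(\frac43+o(1))s}.
$$
For the lower bound, Lemmas~\ref{lem.early} and \ref{lem.gain} show that eventually
$$
\PP\big(\Ht_N\geq(1-11\sqrt\delta)\,x\big) \,\geq\, \eu^{-(\frac43+10\delta)s}-\eu^{-2s}
\,\geq\, \tfrac12\,\eu^{-(\frac43+10\delta)x^{3/2}} .
$$
Apply this with $x/(1-11\sqrt\delta)$ in place of $x$, and let $\delta$ tend to $0$.
\end{proof}

We can now prove the law of the iterated logarithm. The maximal inequality and the geometric
blocks are those of \cite{L16}. Conditioning on the last successful block and appealing to the
zero-one law are classical devices, used for the liminf in \cite{BGHK19}. Here they replace
the left-tail estimate of \cite{L16}.

\begin{proof}[Proof of Theorem~\ref{thm.lil}]
Let $D_N=H([\gamma N],N)-aN$ and $D_0=0$. For $N\leq L$, let $D_{N,L}$ be the copy of $D_{L-N}$
computed from the shifted weights $(X_{[\gamma N]+i,N+j})_{i,j\geq1}$. Then $D_N$ depends only on
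the rows $1,\ldots,N$, and $D_{N,L}$ only on the rows $N+1,\ldots,L$. The weights are non-negative
and $[\gamma N]+[\gamma(L-N)]\leq[\gamma L]$, so concatenation of paths gives
\begin{equation}\label{eq.super}
D_L \,\geq\, D_N+D_{N,L}.
\end{equation}
By Proposition~\ref{prop.tail}, there is $x_0>0$ such that
$\PP(\Ht_N\geq x)\geq\eu^{-2x^{3/2}}$ whenever $x_0\leq x\leq N^{2/3}/x_0$. Take $x=x_0$. Since
the weights are unbounded, $\PP(D_N\geq0)>0$ for the finitely many remaining $N$, and thus
$$
c \,=\, \inf_{N\geq0}\PP(D_N\geq0) \,>\, 0 .
$$
Write $\phi(n)=(\log\log n)^{2/3}$ for $n\geq3$. Let $\rho>1$ and $n_k=[\rho^k]$, so that
$\phi(n_k)^{3/2}=\log k+O(1)$.

\medskip

\emph{Upper bound.} If $\tau$ is the first $N\geq1$ with $D_N\geq y$, then \eqref{eq.super} and
independence give
$$
\PP(D_L\geq y) \,\geq\, \sum_{N=1}^L\PP(\tau=N)\,\PP(D_{N,L}\geq0)
\,\geq\, c\,\PP\Big(\max_{1\leq N\leq L}D_N\geq y\Big).
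$$
Together with Proposition~\ref{prop.tail}, this shows that for $\beta>(3/4)^{2/3}$,
$$
\PP\Big(\max_{1\leq N\leq n_k}D_N\geq\beta\,b\,n_k^{1/3}\phi(n_k)\Big)
\,\leq\, k^{-\frac43\beta^{3/2}+o(1)},
$$
which is summable in $k$. By the Borel-Cantelli lemma, applied with $n_{k-1}<N\leq n_k$, we get
$\limsup\Ht_N/\phi(N)\leq\beta\rho^{1/3}$ almost surely. Let $\beta\downarrow(3/4)^{2/3}$ and
$\rho\downarrow1$.

\medskip

\emph{Lower bound.} Let now $\rho\geq2$ be an integer and $0<\alpha<(3/4)^{2/3}$. The events
$$
E_k \,=\, \big\{D_{n_{k-1},n_k}\geq\alpha\,b\,(n_k-n_{k-1})^{1/3}\phi(n_k)\big\}, \qquad k\geq2,
$$
are independent, and $\PP(E_k)=k^{-\frac43\alpha^{3/2}+o(1)}$ by Proposition~\ref{prop.tail}.
Hence infinitely many of them occur, almost surely. Let $F_k=\{D_{n_{k-1}}\geq0\}$. For
$j\leq k\leq l$, the event $E_k\setminus(E_{k+1}\cup\cdots\cup E_l)$ depends only on the rows
above $n_{k-1}$, and so is independent of $F_k$. Summing over these disjoint events,
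$$
\PP\Big(\bigcup_{k=j}^l(E_k\cap F_k)\Big) \,\geq\, c\,\PP\Big(\bigcup_{k=j}^lE_k\Big).
$$
Letting $l\to\infty$ and then $j\to\infty$, we see that $E_k\cap F_k$ occurs infinitely often
with probability at least $c$. On $E_k\cap F_k$, \eqref{eq.super} gives
$\Ht_{n_k}\geq\alpha(1-1/\rho)^{1/3}\phi(n_k)$. Therefore
$$
\limsup_{N\to\infty}\frac{\Ht_N}{\phi(N)} \,\geq\, \alpha\Big(1-\frac1\rho\Big)^{1/3}
$$
with positive probability. Changing finitely many weights moves $D_N$ by an amount bounded in
$N$, so this is a tail event, and it has probability one. The theorem follows on letting
$\alpha\uparrow(3/4)^{2/3}$ and $\rho\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDMMZ01} J.~Baik, P.~Deift, K.~McLaughlin, P.~Miller, X.~Zhou.
Optimal tail estimates for directed last passage site percolation with geometric random
variables. arXiv:math/0112162 (2001).

\bibitem{BCS06} M.~Bal\'azs, E.~Cator, T.~Sepp\"al\"ainen.
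Cube root fluctuations for the corner growth model associated to the exclusion process.
\emph{Electron. J. Probab.} 11, 1094--1132 (2006).

\bibitem{BBBK24} J.~Baslingker, R.~Basu, S.~Bhattacharjee, M.~Krishnapur.
Optimal tail estimates in $\beta$-ensembles and applications to last passage percolation.
arXiv:2405.12215 (2024).

\bibitem{BGHK19} R.~Basu, S.~Ganguly, M.~Hegde, M.~Krishnapur.
Lower deviations in $\beta$-ensembles and law of iterated logarithm in last passage percolation.
arXiv:1909.01333 (2019).

\bibitem{CP13} E.~Cator, L.~Pimentel.
On the local fluctuations of last-passage percolation models. arXiv:1311.1349 (2013).

\bibitem{EGO22} E.~Emrah, N.~Georgiou, J.~Ortmann.
Coupling derivation of optimal-order central moment bounds in exponential last-passage
percolation. arXiv:2204.06613 (2022).

\bibitem{EJS20} E.~Emrah, C.~Janjigian, T.~Sepp\"al\"ainen.
Right-tail moderate deviations in the exponential last-passage percolation.
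arXiv:2004.04285 (2020).

\bibitem{EJS21} E.~Emrah, C.~Janjigian, T.~Sepp\"al\"ainen.
Optimal-order exit point bounds in exponential last-passage percolation via the coupling
technique. arXiv:2105.09402 (2021).

\bibitem{GH20} S.~Ganguly, M.~Hegde.
Optimal tail exponents in general last passage percolation via bootstrapping \& geodesic
geometry. arXiv:2007.03594 (2020).

\bibitem{J00} K.~Johansson.
Shape fluctuations and random matrices. \emph{Comm. Math. Phys.} 209, 437--476 (2000).

\bibitem{L16} M.~Ledoux.
A law of the iterated logarithm for directed last passage percolation. arXiv:1610.01828 (2016).

\bibitem{LR10} M.~Ledoux, B.~Rider.
Small deviations for beta ensembles. \emph{Electron. J. Probab.} 15, 1319--1343 (2010).

\bibitem{R00} E.~Rains.
A mean identity for longest increasing subsequence problems. arXiv:math/0004082 (2000).

\bibitem{S98} T.~Sepp\"al\"ainen.
Coupling the totally asymmetric simple exclusion process with a moving interface.
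\emph{Markov Process. Related Fields} 4, 593--628 (1998).

\end{thebibliography}

\end{document}
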